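# Instability Threshold and Finite Bifurcation Cascade of Nonlinear Impurity Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze localized modes of the discrete nonlinear Schrödinger equation with a repulsive on-site impurity. For every lattice spacing $h$, we prove that the symmetric mode undergoes its symmetry-breaking instability exactly where its amplitude peaks along the branch. For small $h$ we derive the sharp asymptotics of this threshold and show that the variational formula has the wrong constant. We also determine the whole cascade of saddle-node bifurcations of the asymmetric modes. The cascade is finite: at unit soliton width, about $\pi^2/2h^2$ pairs of modes annihilate on each side of the impurity, and all more distant modes survive a defect of any strength.

## I. Introduction

The discrete nonlinear Schrödinger (DNLS) equation describes light in arrays of nonlinear waveguides, where its localized solutions are known as discrete solitons [1]. Discreteness confines these solitons to the extrema of a periodic Peierls potential. A repulsive impurity pushes them away, and the competition between the two effects decides which localized states exist.

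Kevrekidis, Kivshar and Kovalev [2] studied this competition for a quintic impurity of strength $\alpha$. For a soliton of inverse width $\eta$, a variational ansatz led them to the instability threshold

$$\alpha_c^{\rm var}=32\pi^4\,\eta^{-8}h^{-6}e^{-\pi^2/\eta h}.$$

Their numerics indicated that the threshold coincides with a maximum of the amplitude and precedes the formation of two humps. They also described a cascade in which the modes centered away from the defect disappear in pairs, the more remote ones at larger $\alpha$.

Palmero *et al.* [3] found a similar diagram numerically for a linear defect, and remarked that the pattern extends over more sites as the coupling grows. They estimated the first bifurcation points from a cubic approximation of invariant manifolds, following James, Sánchez-Rey and Cuevas [4].

More is known for the homogeneous lattice. Jenkinson and Weinstein [5] proved an exponentially small upper bound on the Peierls barrier. The prefactor of the associated eigenvalue has been found by formal asymptotics [6] and tested numerically [7]. Rigorous formulas for the related splitting of separatrices are available for area-preserving maps [8,9]. To our knowledge, neither the sharp threshold nor the global bifurcation diagram has been established in the presence of the impurity. We establish both here.

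The finiteness of the cascade has a simple explanation. An infinitely strong defect only forces the field to vanish at one site. It then acts like the edge of a semi-infinite array [10], and repels a soliton $\xi$ sites away with a force of order $e^{-2\eta h\xi}$. The Peierls force is of order $e^{-\pi^2/\eta h}$ at every distance, so it prevails for $\xi\gtrsim\pi^2/2\eta^2h^2$. An ansatz with a rigid profile cannot capture this saturation.

Section II defines the model and states the results. Section III treats the symmetric modes at arbitrary spacing. Section IV computes the Peierls force and constructs the asymmetric modes. Section V gives our conclusions.

## II. Model and Analytical Results

We consider, for $n\in\mathbb Z$, $\alpha\ge0$ and $p\ge1$,

$$i\dot u_n+\frac{u_{n+1}+u_{n-1}-2u_n}{2h^2}+|u_n|^2u_n=\alpha\,\delta_{n,0}|u_n|^{p-1}u_n .\tag{1}$$

Reference [2] has $p=5$, and Ref. [3] has $p=1$. Fix the frequency $\Lambda=\eta^2/2$, write $u_n=h^{-1}e^{i\Lambda t}q_n$, and set

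$$2\sinh(\mu/2)=\eta h,\quad a=2\cosh\mu,\quad \beta=2\alpha h^{3-p},\quad (Hq)_n=aq_n-q_{n+1}-q_{n-1}.$$

A *mode* is a positive $q\in\ell^2$ satisfying

$$E[q]:=Hq-2q^3=-\nu\,\delta_0,\qquad \nu=\beta q_0^p.\tag{2}$$

We usually treat the point force $\nu$ as the parameter and recover $\beta$ afterwards. The operator $H$ has symbol $\sigma(k)=a-2\cos k$, and $H^{-1}$ is convolution with $g_n=e^{-\mu|n|}/2\sinh\mu$.

Positivity will be automatic for the solutions we construct. If $q_0>0$ or $\nu=0$, pairing (2) with the negative part $q_-$ gives $(a-2)\|q_-\|^2\le2\|q_-\|_\infty^2\|q_-\|^2$. A small negative part must therefore vanish, and the recurrence then gives $q>0$.

With $\gamma=\nu/q_0$, stability is governed by

$$L=H-6q^2,\qquad L_+=L+p\gamma\delta_0,\qquad L_-=H-2q^2+\gamma\delta_0 .$$

Since $q>0$, we have $L_-\ge0$ with kernel spanned by $q$. Up to a time scale, the nonzero linearization eigenvalues $\lambda$ are those for which $-\lambda^2$ is an eigenvalue of $L_-^{1/2}L_+L_-^{1/2}$. Hence the mode is linearly unstable exactly when $L_+$ has a negative direction in $q^\perp$, and for even $q$ this holds in each parity class. If $L_+$ is positive definite on $q^\perp$, the mode is orbitally stable in $\ell^2$ [11].

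Let $Q$ be the standard parametrization of the unstable manifold of the homogeneous recurrence. It is the entire function of $e^t$ with

$$Q(t+\mu)+Q(t-\mu)=aQ(t)-2Q(t)^3,\qquad Q=e^t+O(e^{3t})\ \text{ as } t\to-\infty.\tag{3}$$

By the stable manifold theorem, every even mode has the form

$$q_n=Q(s-|n|\mu),\qquad \nu=Q(s-\mu)-Q(s+\mu).\tag{4}$$

**Theorem 1 (any spacing).** *For all $h,\eta>0$, the function $Q'$ has a first zero $s_*$. The branch (4) passes through the homogeneous on-site mode at some $s_0<s_*$.*

*(i) An even mode is linearly unstable to odd perturbations if and only if $s>s_*$. The threshold is*

$$\alpha_c=\frac{h^{p-3}}2\,\frac{Q(s_*-\mu)-Q(s_*+\mu)}{Q(s_*)^p}>0.\tag{5}$$

*(ii) The amplitude $\|u\|_\infty$ increases strictly on $[s_0,s_*]$. At $s_*$ we have $\partial_\alpha\|u\|_\infty=0$ and $\partial_\alpha^2\|u\|_\infty<0$. The mode remains single-humped on an interval beyond $s_*$.*

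*(iii) On-site modes centered far enough from the impurity continue, without turning points, to all $\alpha\ge0$.*

Part (ii) proves the amplitude criterion of Ref. [2]. As a check, keeping only the linear and cubic terms of the function $\phi$ in Lemma 1 below turns (5) into $\alpha_c\approx0.22$ for $h=\eta=1$, $p=5$. This is the numerical value reported in [2].

To state the small-$h$ results, let $G(k)=1+k^2/6+13k^4/864+\cdots$ be the even power series solving

$$(1-\cos k)\,G(k)=\int_{k_i\ge0,\ k_1+k_2+k_3=k}G(k_1)G(k_2)G(k_3)\,dk_1dk_2 .\tag{6}$$

Its coefficients are positive and it converges for $|k|<2\pi$ (Lemma 3). Define

$$\Gamma=\int_{0\le k_i\le\pi,\ k_1+\dots+k_4=2\pi}G(k_1)G(k_2)G(k_3)G(k_4)\,dk_1dk_2dk_3 .\tag{7}$$

In the next two theorems $\mu<\mu_0(p)$, and all constants depend only on $p$. The center $\xi$ of a mode is defined in Lemma 5.

**Theorem 2 (sharp threshold).** *We have*

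$$\alpha_c=4\pi^3\Gamma\,\eta^{-p-3}h^{-6}e^{-\pi^2/\eta h}\,\big[1+O(\sqrt\mu)\big].\tag{8}$$

*The symmetric mode is orbitally stable for $0\le\alpha<\alpha_c$. At $\alpha_c$ it undergoes a subcritical pitchfork bifurcation. The side branches are unstable, have no turning points, and satisfy*

$$\alpha=\alpha_c\,\frac{\sin2\pi\xi}{2\pi\xi}\,[1+O(\mu^2)],\qquad 0<|\xi|\le\tfrac12 .$$

*They end at the two adjacent inter-site modes.*

The domain in (7) has volume $2\pi^3/3$. On it, $\prod G(k_i)\ge1+\sum k_i^2/6\ge1+\pi^2/6$, so $\Gamma>16\pi$. For $p=5$ it follows that

$$\lim_{h\to0}\alpha_c/\alpha_c^{\rm var}=\Gamma/8\pi>2 .$$

Formally, the translational eigenvalue in the normalization of [7] obeys $|\lambda|^2\simeq16\pi^3\Gamma h^{-5}e^{-\pi^2/h}$. The numerical prefactor $316.355$ for $|\lambda|$ quoted there would give $\Gamma\approx202$, and hence a ratio near $8$. We do not use this value.

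For $j\ge1$, let $\xi_j$ be the root of $\tan2\pi\xi=2\pi\xi$ in $(j,j+\frac12)$. By reflection it suffices to consider one side of the defect.

**Theorem 3 (finite cascade).** *There is an integer*

$$N=\frac{\pi^2}{2\mu^2}-\frac1{2\mu}\ln\frac{\pi^2\Gamma}{2\mu^4}+O(\mu^{-1/2})\tag{9}$$

*with the following properties.*

*(i) For $1\le j\le N$, the homogeneous modes centered at $j$ and $j+\frac12$ are joined by a branch with exactly one turning point. It is a nondegenerate saddle-node, located at $\xi=\xi_j+O(\mu)$ and $\alpha=\alpha_j$. Uniformly for $j\le N-1/\mu$,*

$$\frac{\alpha_j}{\alpha_c}=\frac{\mu\sin2\pi\xi_j}{2\pi}\,\frac{\cosh^{p+2}\mu\xi_j}{\sinh\mu\xi_j}\,\frac{1+O(\mu)}{\big(1-e^{-2\mu(N-j)}\big)^p}.\tag{10}$$

*(ii) For $j>N$, both modes continue without bifurcation to all $\alpha\ge0$.*

*(iii) The inter-site branches are linearly unstable, up to the fold if there is one. The on-site branches are orbitally stable as long as $\xi\le\xi_j-C\mu$. For $j\ge N+2$ they are orbitally stable for all $\alpha\ge0$.*

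The sequence (10) is not monotone in $j$. The first pair to vanish has $\tanh^2\mu j\to1/(p+2)$ as $\mu\to0$. For $p=5$ it lies at the distance $hj\approx0.40/\eta$ and vanishes at $\alpha\approx0.67\,\mu\,\alpha_c$.

## III. Symmetric Modes and Their Stability

**Lemma 1.** *The zero $s_*$ exists, $Q''(s_*)<0$, and $Q'<0$ on $(s_*,s_*+\mu]$. For $s<s_*$, the ratio $\nu(s)/Q(s)$ has positive derivative.*

*Proof.* Let $(-\infty,s_*)$ be the maximal interval on which $Q'>0$, and put $r(t)=Q'(t-\mu)/Q'(t)$. For $t+\mu<s_*$, Eq. (3) gives

$$\frac1{r(t+\mu)}+r(t)=a-6Q(t)^2,\qquad r'(t+\mu)=r(t+\mu)^2\,[\,r'(t)+12Q(t)Q'(t)\,].$$

As $t\to-\infty$ we have $r\to e^{-\mu}$ and $r'\to0$. Iterating the second identity backwards therefore shows that $r'>0$.

If $s_*=\infty$, the first identity bounds $r$ and $Q$, so both increase to limits. Then $2Q_\infty^2=a-2$ and $r_\infty+1/r_\infty=6-2a<2$, which is impossible.

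For $t\le s_*$ write $Q(t-\mu)=\psi(Q(t))$. Then $\psi(0)=0$ and $\psi''>0$, so $\nu/Q=2\psi(x)/x-a+2x^2$ has positive derivative in $x=Q(s)$.

Also $Q(t+\mu)=\phi(Q(t))$, where $\phi=ax-2x^3-\psi$ satisfies $\phi''<0$ and $\phi'(Q(s_*-\mu))=0$. This gives $Q''(s_*)<0$ and $Q'<0$ on $(s_*,s_*+\mu)$. Finally, (3) gives $Q'(s_*+\mu)=-Q'(s_*-\mu)<0$. ∎

The next lemma concerns the homogeneous lattice and serves to show that $\alpha_c>0$. It uses positivity in Fourier space, in the spirit of Albert [12], and an invariant cone, as in Herrmann [13].

**Lemma 2.** *For $\nu=0$ there is an even mode for which $L$ is positive definite on odd sequences.*

*Proof.* Write $q_n=\int_{-\pi}^{\pi}A(k)e^{ikn}dk$. Let $\mathcal C$ be the cone of $q\ge0$ for which $A$ is even, nonnegative and nonincreasing on $[0,\pi]$. Convolution on the circle preserves these properties, and so does multiplication by $1/\sigma$. Hence $q\mapsto H^{-1}q^3$ preserves $\mathcal C$.

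The set $\{q\in\mathcal C:\langle Hq,q\rangle\le1\}$ is compact in $\ell^4$, by Helly's theorem and the Hausdorff–Young inequality. Let $q$ maximize $\sum q_n^4$ on it, and let $\tilde q$ be the normalized multiple of $H^{-1}q^3$. Then

$$\sum\tilde q_n^4-\sum q_n^4\ge4\langle q^3,\tilde q-q\rangle,$$

and by Cauchy–Schwarz the right side is positive unless $\tilde q=q$. So a multiple of $q$, again called $q$, solves $E[q]=0$. It decays exponentially, so $A$ is analytic and positive almost everywhere.

On odd functions of $k$, restricted to $(0,\pi)$, the operator $L$ equals $\sigma$ minus an integral operator. Its kernel is $6[V(k-k')-V(k+k')]\ge0$, where $V$ is the transform of $q^2$. Suppose the lowest odd eigenvalue $\lambda$ is nonpositive. Its eigenfunction $e$ can then be taken nonnegative on $(0,\pi)$. Being analytic, $e$ is positive almost everywhere.

Extend $A$ by zero to $\mathbb R$ and put $A_3=A*A*A$. This function is even, nonincreasing on $[0,\infty)$, and positive exactly on $(-3\pi,3\pi)$. We have

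$$\sigma A=2\sum_mA_3(k+2\pi m)\ \text{ on }(-\pi,\pi),\qquad 3A*A*(kA)=kA_3 .$$

Therefore, on $(0,\pi)$,

$$L(kA)=4\pi\,[A_3(2\pi-k)-A_3(2\pi+k)]\ge0,$$

with strict inequality near $\pi$. Thus $0<\langle L(kA),e\rangle=\lambda\langle kA,e\rangle\le0$, a contradiction. ∎

*Proof of Theorem 1.* (i) On odd sequences $L_+=L$, acting on $n\ge1$ with $v_0=0$. The sequence $z_n=Q'(s-n\mu)$ decays and solves $(Lz)_n=0$ for $n\ge1$. If $s\le s_*$, then

$$\sum_{n\ge1}v_n(Lv)_n=\frac{z_0}{z_1}v_1^2+\sum_{n\ge1}z_nz_{n+1}\Big(\frac{v_{n+1}}{z_{n+1}}-\frac{v_n}{z_n}\Big)^2 .$$

This form is positive definite for $s<s_*$ and has the kernel $z$ for $s=s_*$.

If $s>s_*$, choose $l\ge0$ with $s-l\mu\in(s_*,s_*+\mu]$, and set $v=z\,\mathbf 1_{n>l}$. The form then equals $z_lz_{l+1}\le0$, while $(Lv)_{l+1}=z_l\ne0$. So $L$ has a negative odd direction.

The mode of Lemma 2 therefore has $s_0<s_*$ and $\nu(s_0)=0$. Lemma 1 now gives $\nu(s_*)>0$.

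(ii) For $s\le s_*$, and slightly beyond, $q_n$ decreases strictly in $|n|$. Hence $\|q\|_\infty=Q(s)$. At $s_*$ we have $Q'=0$, $Q''<0$ and $\beta'=2Q'(s_*-\mu)/Q(s_*)^p>0$.

(iii) At $s_0$ the operator $L$ is invertible. Indeed, it has no odd kernel. An even kernel would be spanned by $Q'(s_0-|n|\mu)$ and would force $\nu'(s_0)=0$, contrary to Lemma 1.

Now apply the force at site $j$ instead of site $0$. The implicit function theorem solves $E[q]=-\nu\delta_j$ on an interval of $\nu$ independent of $j$. Since $L^{-1}-H^{-1}$ is compact,

$$dq_j/d\nu=-g_0+O(\nu)+o(1)\quad\text{as } j\to\infty .$$

Also, $q_j$ at $\nu=0$ is positive and tends to zero as $j\to\infty$. For large $j$, then, $q_j$ decreases to zero within the interval, and $\beta=\nu/q_j^p$ increases from $0$ to $\infty$. ∎

## IV. Peierls Force and Asymmetric Modes

From now on $\mu$ is small, and

$$\epsilon=e^{-\pi^2/\mu},\qquad S(x)=\mu\operatorname{sech}\mu x,\qquad K=3\pi/2 .$$

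We write $\tilde O(y)$ for a quantity bounded by $C\mu^{-C}y$. For complex $x$, the weight $e^{-\mu|x|}$ refers to $\operatorname{Re}x$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

We first construct a profile that solves the homogeneous equation up to an exponentially small error, and compute the force on it. The Fourier-space setting is that of [5]. The function $G$ is the Borel transform familiar from separatrix splitting, and the use of its positivity goes back to Gelfreich and Sauzin [8].

**Lemma 3.** *The series $G$ has positive coefficients and converges for $|k|<2\pi$.*

*Proof.* Let $\mathbb E^0_k$ denote the average over the triangle in (6). The equation reads $G=m_0\,\mathbb E_k^0[GGG]$, where $m_0=k^2/(2-2\cos k)$ has positive coefficients in $k^2$. The coefficient of $k^{2j}$ in $G$, multiplied by $1-6/[(2j+1)(2j+2)]$, is therefore a positive combination of products of earlier coefficients.

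The partial sums satisfy $G_J\le m_0\mathbb E^0_k[G_JG_JG_J]$. With $y=G_J(k)-1$ we have $G_J(k_i)-1\le(k_i/k)^2y$, and hence

$$1+y\le m_0\,(1+y/2+y^2+y^3).$$

By continuity, $y\le1/8$ on an interval independent of $J$.

Suppose the $G_J$ are uniformly bounded on $[0,k_0]$. For $k\le2k_0$, at most one $k_i$ exceeds $k_0$. Gronwall's inequality then extends the bound to compact subsets of $[0,2k_0]\cap[0,2\pi)$. Finitely many steps reach any $k<2\pi$. ∎

**Lemma 4.** *There is an even entire function $\Phi$, real on $\mathbb R$, with the following properties. Put $\Phi_\xi(n)=\Phi(n-\xi)$ and $Z_\xi=\partial_\xi\Phi_\xi$. For $|\operatorname{Im}x|,|\operatorname{Im}\xi|\le1/(100\mu)$,*

$$|\Phi-S|\le C\mu^3\big(e^{-\mu|x|}+\epsilon^{0.73}\big),\qquad \|E[\Phi_\xi]\|+\|\partial_\xi E[\Phi_\xi]\|=O(\epsilon^{0.74}).\tag{11}$$

*For $|\operatorname{Im}\xi|\le2$,*

$$\langle E[\Phi_\xi],Z_\xi\rangle=F\sin2\pi\xi+O(\epsilon^2),\qquad F=4\pi^2\Gamma\epsilon\,[1+O(\sqrt\mu)].\tag{12}$$

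*Proof. Construction.* We have $S=\int\hat Se^{ikx}dk$, where

$$\hat S=\tfrac12\operatorname{sech}\frac{\pi k}{2\mu}=e^{-\pi k/2\mu}\chi(k),\qquad \chi=\frac1{1+e^{-\pi k/\mu}},\qquad 2\hat S^{*3}=(k^2+\mu^2)\hat S .$$

We seek $\Phi=\int Ae^{ikx}dk$ with $A=\hat Sb$, where $b$ is even and supported in $[-K,K]$. We require $\sigma A=2A^{*3}$ on that interval, that is,

$$b=m_\mu\,\mathbb E_k[b(k_1)b(k_2)b(k_3)],\qquad m_\mu=(k^2+\mu^2)/\sigma=m_0+O(\mu^2).\tag{13}$$

Here $\mathbb E_k$ averages over the plane $k_1+k_2+k_3=k$ with weight $\prod\chi(k_i)$.

Put $\rho=|k|+\mu$. Since $|\chi-\mathbf 1_{k>0}|\le e^{-\pi|k|/\mu}$, this weight differs appreciably from the indicator of the triangle only within distance $O(\mu)$ of its boundary. Integrating the bound gives, for $k\ge0$,

$$|\mathbb E_kf-\mathbb E^0_kf|\le C\mu/\rho\quad\text{whenever}\quad|f|\le\Big(1+\sum|k_i|/\rho\Big)^2.\tag{14}$$

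We work with even continuous functions on $[-K,K]$, in the norm $\sup|y|/w$ with $w=\rho^{3/2}e^{M|k|}$. Cut $G$ off outside $[-K,K]$. Because $|GGG-1|\le C\sum k_i^2$, Eq. (14) shows that $G$ solves (13) with error $O(\mu\rho)=O(\sqrt\mu\,w)$.

The linearization $Ty=3m_\mu\mathbb E_k[G(k_1)G(k_2)y(k_3)]$ is compact. By (14),

$$\frac{Tw}{w}\le6m_0G^2\int_0^1(1-\theta)\,\theta^{3/2}e^{-Mk(1-\theta)}d\theta+C_M\frac\mu\rho .$$

The first term equals $24/35$ at $k=0$. We fix $M$ so large that it is at most $3/4$ on $[0,K]$.

We claim that $(I-T)^{-1}$ is bounded uniformly in $\mu$. Otherwise there are $y$ of norm one with $y-Ty\to0$ along a sequence $\mu\to0$. By the last inequality, $|y|/w$ attains its maximum at $k=O(\mu)$. The functions $\mu^{-3/2}(Ty)(\mu k)$ are locally equicontinuous and bounded by $C(1+|k|)^{3/2}$. A subsequence therefore has a nonzero even limit.

This limit, multiplied by $\operatorname{sech}(\pi k/2)$, is the Fourier transform of a null vector of

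$$\mathcal L=-\partial_x^2+1-6\operatorname{sech}^2x .$$

But the kernel of $\mathcal L$ is spanned by the odd function $\operatorname{sech}'x$. This proves the claim.

The quadratic and cubic terms of (13) are uniformly bounded multilinear maps, again by (14). The contraction principle now gives $b=G+O(\sqrt\mu\,w)$.

*Proof of (11).* The residual $H\Phi-2\Phi^3$ equals $-2\int_{|k|>K}A^{*3}e^{ikx}dk$, and $|A^{*3}|\le C(k^2+\mu^2)\hat S$. Since $e^{-\pi K/2\mu+K/100\mu}\le\epsilon^{0.745}$, Parseval's identity gives the second estimate.

Next, $|b-1|\le C\rho^2$ gives $y:=\Phi-S=O(\mu^3)$ in the strip. The identity

$$S(x+1)+S(x-1)=\frac{aS(x)}{1+\sinh^2\mu\operatorname{sech}^2\mu x}$$

gives $HS-2S^3=O(\mu^2|S|^3)$. Hence

$$|Hy|\le C\big(\mu^5e^{-2\mu|x|}+\mu^6|y|+\epsilon^{0.74}\big).$$

Put $\varpi=e^{-\mu|x|}+\epsilon^{0.73}$. Then $g*e^{-2\mu|x|}\le C\mu^{-2}\varpi$ and $g*\varpi\le C\mu^{-3}\varpi$. Convolving with $g$ and absorbing the middle term proves the first estimate.

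*Proof of (12).* The left side of (12) is the derivative of $\frac12\langle H\Phi_\xi,\Phi_\xi\rangle-\frac12\sum\Phi_\xi^4$. By Poisson summation, this function is a trigonometric polynomial in $\xi$. For $m\ge1$, its coefficient of $e^{\pm2\pi im\xi}$ is

$$\pi\epsilon^m\big[(\sigma\chi b)*(\chi b)-(\chi b)^{*4}\big](2\pi m).$$

The function $\chi b$ is bounded. In $L^1$ it lies within $O(\sqrt\mu)$ of $G_1+G_2$, where $G_1=G\mathbf 1_{[0,\pi]}$ and $G_2=G\mathbf 1_{(\pi,K]}$.

Take $m=1$ and make this replacement. By (6), the quadratic term becomes

$$2\int_\pi^KG(k)\,(2-2\cos k)\,G(2\pi-k)\,dk=4\,(G_2*G_1^{*3})(2\pi).$$

In the quartic term at most one argument can exceed $\pi$, so it becomes $\Gamma+4(G_2*G_1^{*3})(2\pi)$. The bracket therefore equals $-\Gamma+O(\sqrt\mu)$, which gives (12). ∎

Cauchy's estimates and (11) show that

$$\Phi/S=1+O(\mu^2),\qquad \Phi'/S'=1+O(\mu^2)\tag{15}$$

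for $|\operatorname{Im}x|\le2$ and $e^{-\mu|x|}\ge\epsilon^{0.7}$. Near $x=0$ we also use that $\Phi'$ is odd.

We now add the impurity, by a Lyapunov–Schmidt reduction of the kind used in [14]. Including the response $-\nu g$ in the ansatz makes the reduction valid at every distance from the defect.

**Lemma 5.** *For $|\operatorname{Im}\xi|<2$ and $|\nu|<\min(\epsilon^{0.35},\epsilon^{0.7}e^{\mu|\xi|})$ there is an analytic family*

$$q(\xi,\nu)=\Phi_\xi-\nu g+v,\qquad\langle v,Z_\xi\rangle=0,\qquad\|v\|=\tilde O(\epsilon^{0.7}),$$

*such that $E[q]+\nu\delta_0=B\,Z_\xi/\langle Z_\xi,Z_\xi\rangle$, with*

$$B(\xi,\nu)=F\sin2\pi\xi+\nu\,\Phi'(\xi)+\tilde O(\epsilon^{1.09}).\tag{16}$$

*Near this family, the solutions of $E[q]=-\nu\delta_0$ are exactly the zeros of $B$. The function $B$ is odd in $\xi$, and $B(\xi,0)=0$ for $\xi\in\frac12\mathbb Z$.*

*Proof.* Let $L_\xi=H-6\Phi_\xi^2$. For real $\xi$, its compression to $Z_\xi^\perp$ has an inverse of norm $O(\mu^{-2})$. Moreover,

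$$L_\xi\ge c\mu^2\quad\text{on }\{\Phi_\xi,Z_\xi\}^\perp.\tag{17}$$

Both facts follow from the corresponding properties of $\mathcal L$: its kernel is spanned by $\operatorname{sech}'$, and it is coercive on $\{\operatorname{sech},\operatorname{sech}'\}^\perp$ [15]. Indeed, take a normalized sequence violating either fact as $\mu\to0$. Its rescaled piecewise linear interpolants are bounded in $H^1$. Their weak limit is nonzero, because the potential term must balance $H$, and this limit violates the property of $\mathcal L$.

Complex $\xi$ changes $L_\xi$ by $O(\mu^3)$ and $Z_\xi$ by a relative amount $O(\mu)$. The bound on the inverse therefore persists.

With $y=v-\nu g$,

$$E[q]+\nu\delta_0=E[\Phi_\xi]+L_\xi v+6\nu\Phi_\xi^2g-6\Phi_\xi y^2-2y^3 .$$

By (11), the norms of $\Phi_\xi g$ and $Z_\xi g$ are $\tilde O(e^{-\mu|\xi|}+\epsilon^{0.73})$. At $v=0$ the right side is thus $\tilde O(\epsilon^{0.7})$. The contraction principle solves the projected equation and gives a locally unique analytic $v$.

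Now pair the identity with $Z_\xi$, and use $L_\xi Z_\xi=\partial_\xi E[\Phi_\xi]=O(\epsilon^{0.74})$. The first term is given by (12). The second term and the last two contribute $\tilde O(\epsilon^{1.4})$. The third contributes

$$6\nu\langle\Phi_\xi^2g,Z_\xi\rangle=\nu\langle g,HZ_\xi-L_\xi Z_\xi\rangle=\nu\Phi'(\xi)+\tilde O(\epsilon^{1.09}).$$

This proves (16).

For any nearby solution one can adjust $\xi$ to achieve $\langle v,Z_\xi\rangle=0$, so local uniqueness applies to it. Reflection makes $B$ odd in $\xi$. Shift invariance makes $B(\xi,0)$ periodic with period one, so it vanishes on $\frac12\mathbb Z$. ∎

*Proof of Theorems 2 and 3.* We find the zeros of $B$ in two overlapping ranges of distance, and then determine their stability.

*Near range: $e^{-\mu|\xi|}\ge\epsilon^{0.6}$.* Divide (16) by $\Phi'(\xi)$. This is legitimate also at $\xi=0$, since both functions are odd. By Rouché's theorem the quotient has exactly one root $\nu(\xi)$, which is simple, even and analytic. It vanishes at the nonzero points of $\frac12\mathbb Z$, so

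$$\nu(\xi)=-\frac{F\sin2\pi\xi}{\Phi'(\xi)}\,\big[1+\tilde O(\epsilon^{0.09})\big].$$

Put $Y=q_0+g_0\nu=\Phi(\xi)+v_0$. By (15),

$$\nu=\frac{F\sin2\pi\xi}{-S'(\xi)}\,e^{\theta_1},\qquad Y=S(\xi)\,e^{\theta_2}.\tag{18}$$

Here $\theta_1,\theta_2$ are even, analytic and $O(\mu^2)$ for $|\operatorname{Im}\xi|\le1$. Their derivatives on the real axis are therefore $O(\mu^2)$ as well. With $\kappa=g_0\nu/Y$,

$$\beta=\frac{\nu}{Y^p(1-\kappa)^p},\qquad \kappa=\frac{F\sin2\pi\xi\,\cosh^3\mu\xi}{2\mu^4\sinh\mu\xi}\,[1+O(\mu^2)].\tag{19}$$

Modes of the repulsive problem correspond to $\nu\ge0$ and $\kappa<1$.

For $|\xi|\le1$ we obtain

$$\beta(\xi)=\beta(0)\,\frac{\sin2\pi\xi}{2\pi\xi}\,e^{\theta},\qquad\beta(0)=\frac{2\pi F}{\mu^{p+3}}\,[1+O(\mu^2)],\tag{20}$$

with $\theta$ even, analytic and $O(\mu^2)$. Hence $\beta''(0)<0$, and $\beta'<0$ on $(0,\frac12]$. This curve meets the line $\xi=0$ of even modes in a subcritical pitchfork.

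Now let $\xi\in(j,j+\frac12)$ with $j\ge1$. Where $\kappa<1$, the sign of $\beta'$ is that of

$$D=\frac{\nu'}{\nu}-\frac{p\,Y'/Y}{1+(p-1)\kappa}=2\pi\cot2\pi\xi-\frac1\xi+O(\mu).$$

By (18), both $(\ln\nu)''$ and $(\ln\kappa)''$ are at most $-30/\sin^22\pi\xi$. The second term of $D$ has derivative $O(\mu/\sin2\pi\xi)$. Therefore $D'<0$, and $D$ has exactly one zero, at $\xi_j+O(\mu)$. Likewise $\kappa$ has a single maximum $\kappa_j$, attained at $\xi_j+O(\mu)$.

If $\kappa_j<1$, the whole interval is one branch, with one nondegenerate fold. If $\kappa_j\ge1$, the set $\kappa<1$ consists of two intervals. On each of them $\beta$ runs between $0$ and $\infty$, and it does so monotonically because $D$ is decreasing.

For $\mu j\le\ln(1/\mu)$ we have $\kappa_j=\tilde O(\epsilon)$. For larger $j$, Eq. (19) gives

$$\kappa_j=\frac{F}{8\mu^4}\,e^{2\mu(j+1/4)}\,[1+O(\mu^2)].$$

This sequence increases strictly. It crosses $1$ where $e^{-\mu j}$ equals $\epsilon^{1/2}$ up to powers of $\mu$, well inside the near range.

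Let $N$ be the last index with $\kappa_j<1$. Then $2\mu N=\ln(8\mu^4/F)+O(\mu)$, which is (9). At the $j$th fold, $\kappa=e^{-2\mu(N-j)}[1+O(\mu)]+\tilde O(\epsilon)$. Inserting this into (19) and dividing by $\beta(0)$ gives (10), once $\beta(0)$ is identified with the threshold below.

*Far range: $e^{-\mu j}\le\epsilon^{0.59}$.* For $|\nu|\le\epsilon^{0.5}$, Eq. (16) reads $B=F\sin2\pi\xi+\tilde O(\epsilon^{1.09})$. The zeros $j$ and $j+\frac12$ therefore continue to simple analytic roots $\xi(\nu)$.

Along them $q_0=-g_0\nu+\tilde O(\epsilon^{0.59})$. Cauchy's estimate gives $dq_0/d\nu=-g_0+o(1)$ on half the disc. Since $q_0>0$ at $\nu=0$, it decreases to zero within that half. Thus $\beta$ increases from $0$ to $\infty$.

*Stability of the symmetric mode.* At a zero of $B$, put $z=\partial_\xi q=Z_\xi+\tilde O(\epsilon^{0.7})$. Differentiating the equation in Lemma 5 gives

$$Lz=\partial_\xi B\;Z_\xi/\langle Z_\xi,Z_\xi\rangle.\tag{21}$$

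Since $q-\Phi_\xi$ is exponentially small, (17) also holds for $L$ on $\{q,Z_\xi\}^\perp$.

Take $\xi=0$. Then $L$ is positive on even sequences orthogonal to $q$, and on odd sequences orthogonal to $Z_0$. By (21), it is positive definite on all odd sequences exactly when $\partial_\xi B(0,\nu)>0$, that is, when $\nu<\nu(0)$. At $\nu=\nu(0)$ it is nonnegative there and has a kernel.

By the proof of Theorem 1(i), this point is $s=s_*$. Equations (12) and (20) now give (8). For $0\le\nu<\nu(0)$ we have $L_+\ge L>0$ on $q^\perp$, so the mode is orbitally stable. On this range $\beta=\nu/q_0^p$ increases with $\nu$, because $\nu\,\partial_\nu q_0=\tilde O(\epsilon)$.

*Stability of the on-site branches.* Along all the branches $\partial_\xi B=\tilde O(\epsilon)$. By Poisson summation, $\langle\Phi_\xi,\Phi_\xi\rangle$ is constant up to $O(\epsilon)$. Hence $\langle z,q\rangle=\frac12\partial_\xi\langle q,q\rangle=\tilde O(\epsilon^{0.7})$.

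The projection $\tilde z$ of $z$ onto $q^\perp$ then satisfies

$$\|L\tilde z\|=\tilde O(\epsilon^{0.7}),\qquad\langle L\tilde z,\tilde z\rangle=\partial_\xi B+\tilde O(\epsilon^{1.4}).$$

Together with (17), this gives $L_+\ge L>0$ on $q^\perp$ whenever $\partial_\xi B\ge\epsilon^{1.2}$.

In the far range this condition holds on the whole on-site branch. In the near range, for $\xi\ge\frac12$,

$$\partial_\xi B=F\,\big[\,2\pi\cos2\pi\xi-\xi^{-1}\sin2\pi\xi+O(\mu)\big],$$

so it holds for $j\le\xi\le\xi_j-C\mu$. If $j\ge N+2$, then $\kappa_j\ge1+\mu$. The on-site branch then reaches $\kappa=1$, that is $\alpha=\infty$, at a distance at least $c\sqrt\mu$ before $\xi_j$. It is therefore stable throughout.

*Instability of the inter-site branches.* At a homogeneous inter-site mode, $\partial_\xi B<0$ and $\langle Lq,q\rangle=-4\sum q_n^4<0$. The vectors $q$ and $z$ have opposite parities about the central bond. So $L_+=L$ has at least two negative eigenvalues.

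Away from the pitchfork $\nabla B\ne0$, and the solutions $(q,\nu)$ form a regular curve. If $L_+y=0$, then $(y,p\gamma y_0)$ is tangent to this curve, which means that $d\beta=0$ along it. Hence $L_+$ is invertible except at the folds and the pitchfork. This excludes further bifurcations, and it keeps the number of negative eigenvalues constant between these points.

Two negative eigenvalues give a negative direction in $q^\perp$. Every inter-site branch, including the side branches of the pitchfork, is therefore unstable. ∎

## V. Conclusions

We have shown that, at every lattice spacing, the symmetry-breaking threshold of the impurity mode is the first maximum of its amplitude and is given exactly by (5). Near the continuum limit we have obtained its sharp asymptotics (8), which exceeds the variational prediction by the factor $\Gamma/8\pi>2$.

In the same regime we have followed every on-site and inter-site soliton as the repulsion grows. The cascade of saddle-node bifurcations begins at a finite distance from the defect and contains exactly $N$ folds on each side, with $N$ given by (9). Beyond it, stable solitons persist at any defect strength.

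Some questions remain open. For large $h$, Theorem 1 decides stability only with respect to odd perturbations, and we do not claim that $\alpha$ is monotone along the symmetric branch. The constant $\mu_0$ in Theorems 2 and 3 is not explicit. The stability of the on-site branches is left undecided within $O(\mu)$ of $\xi_j$.
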